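\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbV}{{\mathbb V}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[Diffusion approximation]{Almost sure diffusion approximation in averaging\\
via martingales and pseudo-orbits}
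\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study the slow motion
$X_N((n+1)/N)=X_N(n/N)+N^{-1/2}\sig(X_N(n/N))\xi(n)+N^{-1}b(X_N(n/N))$
and its continuous time counterpart, where $\xi$ is a bounded centered stationary process which is well
approximated by a $\phi$-mixing family of $\sig$-algebras. Friz and Kifer showed that rescalings of one Brownian
motion drive diffusions $\Xi_N$ such that $\sup_{t\leq T}|X_N(t)-\Xi_N(t)|=O(N^{-\del})$ almost surely.
We give a short self-contained proof, under weaker conditions and for every $\del<1/150$. It uses no rough paths
estimates and no strong invariance principle. Both processes are compared with one Euler type scheme driven by
a martingale, and a union bound shows that this scheme is stable also under non-adapted perturbations.
The strong invariance principles for second order iterated sums and integrals, on which the earlier proofs
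rest, follow as corollaries.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $\xi$ be a centered stationary process and consider the slow motions given by
\begin{equation}\label{1.1}
\frac {dX^\ve(t)}{dt}=\frac 1\ve\sig(X^\ve(t))\xi(t/\ve^2)+b(X^\ve(t))
\end{equation}
in continuous time and by
\begin{equation}\label{1.2}
X_N((n+1)/N)=X_N(n/N)+N^{-1/2}\sig(X_N(n/N))\xi(n)+N^{-1}b(X_N(n/N))
\end{equation}
in discrete time. Their weak convergence to a diffusion goes back to \cite{Kha} and \cite{PK} for mixing $\xi$.
For fast motions generated by dynamical systems it was obtained by means of rough paths, see \cite{KM}.
Kifer gave moment estimates for a coupling with the diffusion, in \cite{Ki20} when $\xi$ is adapted to the mixing
$\sig$-algebras, and in \cite{Ki21} without adaptedness when a change of variables makes $\sig$ constant.

For general $\sig$ and non-adapted $\xi$, an almost sure approximation with a polynomial rate was established by
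Friz and Kifer \cite{FK}. They prove strong invariance principles for sums and for iterated sums of $\xi$ and
extend both to variational norms. Then they apply a quantitative Lipschitz estimate for the It\^o--Lyons map
of c\`adl\`ag rough paths, whose constant is controlled by Strassen's law for the Brownian rough path.
Later, Kifer \cite{Ki24} proved deterministic estimates of this type directly, taking the invariance principles for
iterated sums from \cite{Ki25}. He also allows unbounded $\xi$ and estimates $X_N-\Xi_N$ in variational norms;
these extensions are not considered here.

Our proof of the theorem of \cite{FK} needs none of these ingredients. We cut the time into blocks of length
$O(N^{1/5})$. They are so short that Taylor's formula, with the trivial bound for the remainder, describes
the slow motion across a block. This leads to random maps $F_k$, one for each block, which are driven by
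martingale differences. Once these differences are coupled with Gaussian vectors, the usual
Burkholder--Gronwall argument shows that the diffusion follows the orbit $z_{k+1}=F_k(z_k)$.

The same argument does not apply to $X_N$, because $X_N$ is not adapted. In the dynamical systems case even
$\xi(0)$ may determine the whole future. We deal with this as follows. After a small correction,
$X_N$ is a pseudo-orbit of the maps $F_k$: the sum of its one-step errors is small. Round it to a lattice with
polynomially many points. Lattice points are not random, so the Burkholder--Gronwall argument applies
to each of them. Since it controls all moments, it applies to all of them at once, at the cost of a factor $N^\gam$
with arbitrarily small $\gam>0$. Thus every pseudo-orbit, adapted or not, follows the orbit
(Lemma \ref{lem4.1}(ii)).

The other devices we use are known. The martingale approximation is Gordin's \cite{Go}; it is applied to
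iterated sums, for instance, in \cite{KM}. The correction of the slow variable is the first order corrector of
homogenization theory, cf. \cite{PSV}. Conditional coupling on successive blocks is due to Berkes and Philipp
\cite{BP}, and its version with the Wasserstein distance to R\"uschendorf \cite{Ru}; we estimate this distance
by Lindeberg's method. Freezing the slow motion on blocks and coupling conditionally is the plan of \cite{Ki20}
in the adapted case. The telescoping sum in Lemma \ref{lem4.1} is ``Lady Windermere's fan'' of numerical
analysis \cite{HNW} (see \cite{HHJM} for a stochastic version with adapted perturbations), and our lattice is
a crude substitute for the Kolmogorov criterion in the theory of stochastic flows \cite{Ku}.

Section \ref{sec2} contains the statements. In Section \ref{sec3} we construct the martingale and the Brownian
motion, and in Section \ref{sec4} we prove the main theorem. Section \ref{sec5} deduces its continuous time
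version. Section \ref{sec6}, which is not needed for either theorem, treats iterated sums and integrals.

\section{Preliminaries and main results}\label{sec2}
\subsection{Discrete time case}
Let $(\Om,\cF,P)$ be a complete probability space with $\sig$-algebras $\cF_{m,n}\subset\cF$,
$-\infty\leq m\leq n\leq\infty$, which increase with the interval $[m,n]$. Set
\[
\phi(n)=\sup\{|P(G'|G)-P(G')|:\, m\in\bbZ,\ G\in\cF_{-\infty,m},\ P(G)>0,\ G'\in\cF_{m+n,\infty}\}
\]
and write $E_m=E(\,\cdot\,|\cF_{-\infty,m})$. We use $\phi$ only through the standard inequality
\begin{equation}\label{2.1}
\|E_mY-EY\|_\infty\leq 2\phi(n)\|Y\|_\infty\quad\mbox{for real $\cF_{m+n,\infty}$-measurable $Y$}.
\end{equation}
A stationary sequence $\xi(n)$, $n\in\bbZ$, of random vectors in $\bbR^e$ will be called \emph{admissible} if it
is bounded, $E\xi(0)=0$ and
\begin{equation}\label{2.2}
\sum_{n\geq 1}n(\phi(n)+\rho(n))<\infty,\quad\mbox{where}\quad
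\rho(n)=\sup_m\|\xi(m)-E(\xi(m)|\cF_{m-n,m+n})\|_\infty.
\end{equation}
With $(u\otimes v)_{ij}=u_iv_j$ and $*$ denoting transposition, put
\begin{gather*}
S(m,n)=\sum_{m\leq j<n}\xi(j),\qquad \bbS(m,n)=\sum_{m\leq i<j<n}\xi(i)\otimes\xi(j),\\
\hat\vs=\sum_{n\geq 1}E(\xi(0)\otimes\xi(n)),\qquad \vs=E(\xi(0)\otimes\xi(0))+\hat\vs+\hat\vs^*.
\end{gather*}
The proof of Lemma \ref{lem3.1} shows that the series converges and that $\vs$ is the limit of the covariance
matrices of $n^{-1/2}S(0,n)$. It may be degenerate.

Throughout the paper $b:\bbR^d\to\bbR^d$ is bounded and Lipschitz, and $\sig$ is a $d\times e$ matrix
function on $\bbR^d$ with finite $C^2$ norm. For an $e\times e$ matrix $A$ define the vector $g(x)A$ by
\[
(g(x)A)_i=\sum_{j,l=1}^e\sum_{k=1}^d\frac{\partial\sig_{ij}(x)}{\partial x_k}\sig_{kl}(x)A_{lj}.
\]
The function $g$ is bounded and Lipschitz. All slow motions and diffusions start at a given point
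$x_0\in\bbR^d$, and the solution of (\ref{1.2}) is extended by $X_N(t)=X_N([Nt]/N)$. The notation
``$O(\cdot)$ a.s.'' allows an almost surely finite random constant which is independent of $N$ or $\ve$.

\begin{theorem}\label{thm2.1}
Let $\xi$ be admissible. On an extension of $(\Om,\cF,P)$ there is a Brownian motion $\cW$ with the
covariance matrix $\vs$ at time $1$, not depending on $\sig$, $b$ or $x_0$, with the following property.
If $W_N(t)=N^{-1/2}\cW(Nt)$ and
\begin{equation}\label{2.3}
d\Xi_N(t)=\sig(\Xi_N(t))dW_N(t)+\big(b(\Xi_N(t))+g(\Xi_N(t))\hat\vs\big)dt,
\end{equation}
then for all $T>0$ and $0<\del<1/150$,
\[
\sup_{0\leq t\leq T}|X_N(t)-\Xi_N(t)|=O(N^{-\del})\quad\mbox{a.s.}
\]
\end{theorem}

This contains Theorem 2.1 of \cite{FK}, where $\phi(n)+\rho(n)=O(n^{-4})$, both $\sig$ and $b$ have finite
$C^3$ norms, and $\del>0$ is not specified. We have not tried to optimize the exponent.

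For a function $V(s,t)$, $0\leq s\leq t\leq T$, let $\|V\|_{p,[0,T]}$ be the supremum of
$(\sum_i|V(t_i,t_{i+1})|^p)^{1/p}$ over all partitions of $[0,T]$. Set
\begin{gather*}
S_N(s,t)=N^{-1/2}S([Ns],[Nt]),\qquad \bbS_N(s,t)=N^{-1}\bbS([Ns],[Nt]),\\
W_N(s,t)=W_N(t)-W_N(s),\qquad \bbW_N(s,t)=\int_s^tW_N(s,u)\otimes dW_N(u)+(t-s)\hat\vs.
\end{gather*}
The next statement is Theorem 2.2 of \cite{FK}. There it is the principal step towards Theorem \ref{thm2.1},
while here it is a consequence.

\begin{corollary}\label{cor2.2}
In the setting of Theorem \ref{thm2.1}, for each $p\in(2,3)$ there is $\del'>0$ such that for all $T>0$,
\[
\|S_N-W_N\|_{p,[0,T]}+\|\bbS_N-\bbW_N\|_{p/2,[0,T]}=O(N^{-\del'})\quad\mbox{a.s.}
\]
\end{corollary}

\subsection{Continuous time case}
As in \cite{FK}, the fast motion is now a suspension. Let $\vt$ be an invertible $P$-preserving transformation
of $\Om$ and $\tau$ a roof function with $\hat L^{-1}\leq\tau\leq\hat L$ and $\bar\tau=E\tau$. Let
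$\xi(s)=\xi(s,\om)$, $s\geq 0$, be a bounded measurable process in $\bbR^e$ such that
$\xi(s+\tau(\om),\om)=\xi(s,\vt\om)$. The approximation coefficient $\rho(n)$ is now the least number such
that for all $m$, almost surely,
\begin{equation}\label{2.4}
\begin{gathered}
|\tau\circ\vt^m-E(\tau\circ\vt^m|\cF_{m-n,m+n})|\leq\rho(n)\quad\mbox{and}\\
|\xi(s)\circ\vt^m-E(\xi(s)\circ\vt^m|\cF_{m-n,m+n})|\leq\rho(n)\quad\mbox{for a.e. }s\in[0,\tau\circ\vt^m],
\end{gathered}
\end{equation}
where the conditional expectations are taken jointly measurable. Put
\[
\eta=\int_0^\tau\xi(s)ds,\qquad Q=\int_0^\tau\!\int_0^s\xi(u)\otimes\xi(s)\,du\,ds.
\]
Define $\vs$ and $\hat\vs$ as above for the sequence $\eta(n)=\eta\circ\vt^n$, and let $\Gamma=\hat\vs+EQ$.

\begin{theorem}\label{thm2.3}
Assume that $E\eta=0$ and $\sum_nn(\phi(n)+\rho(n))<\infty$. On an extension of $(\Om,\cF,P)$ there is a
Brownian motion $\cW$ with the covariance matrix $\vs$ at time $1$, not depending on $\sig$, $b$ or $x_0$,
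with the following property. If $X^\ve$ solves (\ref{1.1}), $W^\ve(t)=\ve\cW(\ve^{-2}t)$ and
\[
d\Xi^\ve(t)=\sig(\Xi^\ve(t))dW^\ve(t)+\big(\bar\tau b(\Xi^\ve(t))+g(\Xi^\ve(t))\Gamma\big)dt,
\]
then for all $T>0$ and $0<\del<1/150$, simultaneously for all $\ve\in(0,1]$,
\[
\sup_{0\leq t\leq T}|X^\ve(t)-\Xi^\ve(t/\bar\tau)|=O(\ve^{2\del})\quad\mbox{a.s.}
\]
\end{theorem}

Since $\ve$ runs over an uncountable set, a version of $\Xi^\ve$ has to be chosen. We take the one which is
continuous in $(\ve,t)$, see Section \ref{sec5}. Finally, set
\[
V^\ve(s,t)=\ve\int_{s\bar\tau\ve^{-2}}^{t\bar\tau\ve^{-2}}\xi(v)dv,\qquad
\bbV^\ve(s,t)=\ve^2\int_{s\bar\tau\ve^{-2}}^{t\bar\tau\ve^{-2}}\int_{s\bar\tau\ve^{-2}}^v\xi(u)\otimes\xi(v)\,du\,dv,
\]
and define $W^\ve(s,t)$ and $\bbW^\ve(s,t)$ as before, with $W^\ve$ and $\Gamma$ in place of $W_N$ and $\hat\vs$.

\begin{corollary}\label{cor2.4}
In the setting of Theorem \ref{thm2.3}, for each $p\in(2,3)$ there is $\del'>0$ such that for all $T>0$,
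\[
\|V^\ve-W^\ve\|_{p,[0,T]}+\|\bbV^\ve-\bbW^\ve\|_{p/2,[0,T]}=O(\ve^{\del'})\quad\mbox{a.s.}
\]
\end{corollary}

The last two statements contain Theorems 2.4 and 2.5 of \cite{FK}.

\section{Martingale approximation and coupling}\label{sec3}
\subsection{General tools}
We write $\|\cdot\|_q$ for the $L^q(P)$ norm, where $q\geq 2$. The constants $C$, $C_q$ and those in
$O(\cdot)$ without ``a.s.'' are not random, and they do not depend on $N$, $\ve$ or time indices. Besides basic
It\^o calculus, the proof of Theorem \ref{thm2.1} uses three standard facts.

The first is the Burkholder--Rosenthal inequality (\cite{HH}, Theorem 2.12). Let $d_k$ be martingale
differences, which will mean that $d_k$ is $\cH_{k+1}$-measurable and $E(d_k|\cH_k)=0$ for a filtration $(\cH_k)$. Then
\begin{equation}\label{3.1}
\Big\|\sum d_k\Big\|_q\leq C_q\Big\|\sum E(|d_k|^2|\cH_k)\Big\|_{q/2}^{1/2}+C_q\Big(\sum\|d_k\|_q^q\Big)^{1/q},
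\end{equation}
and, in particular,
\begin{equation}\label{3.2}
\Big\|\sum d_k\Big\|_q^2\leq C_q\sum\|d_k\|_q^2.
\end{equation}

The second follows from the Chebyshev inequality and the Borel--Cantelli lemma. If
$E|Y_N|^q\leq C_qN^c$ for all large $q$, with $c$ independent of $q$, then
\begin{equation}\label{3.3}
Y_N=O(N^\gam)\quad\mbox{a.s. for each }\gam>0.
\end{equation}
This applies when $Y_N$ is a maximum of polynomially many random variables whose moments of each order are
uniformly bounded.

The third is the Kantorovich--Rubinstein theorem. For laws $\mu,\nu$ on $\bbR^e$ with finite first moments,
the minimum of $\int|x-z|d\pi(x,z)$ over their couplings $\pi$ equals the supremum of
$\int fd\mu-\int fd\nu$ over $1$-Lipschitz functions $f$. If $\mu$ depends measurably on a parameter, a minimizer
$\pi$ can be chosen measurably (\cite{Vi}, Theorem 5.10 and Corollary 5.22).

\subsection{Sums and iterated sums over a block}
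\begin{lemma}\label{lem3.1}
Let $\xi$ be admissible. There are a martingale $M(n)$, $n\geq 0$, with respect to $(\cF_{-\infty,n})$ and
$\cF_{-\infty,n}$-measurable random matrices $A(m,n)$, $0\leq m<n$, such that, with $l=n-m$ and
$M(m,n)=M(n)-M(m)$,
\begin{gather}
\chi(n):=M(n)-S(0,n)=O(1),\qquad E_m|M(m,n)|^q\leq C_ql^{q/2},\label{3.4}\\
E_m\big(M(m,n)\otimes M(m,n)\big)=l\vs+O(\sqrt l),\label{3.5}\\
\bbS(m,n)=A(m,n)+l\hat\vs+O(\sqrt l+|M(m,n)|),\label{3.6}
\end{gather}
while $E_mA(m,n)=0$ and $A(m,n)=O(l^2)$.
\end{lemma}
\begin{proof}
Put $\theta(n)=\phi([n/5])+\rho([n/5])$, so that $\sum_n(n+1)\theta(n)<\infty$. We claim that
\begin{gather}
\xi(j)-E_m\xi(j)=O(\theta(m-j))\ \mbox{ if }j\leq m,\qquad E_m\xi(j)=O(\theta(j-m))\ \mbox{ if }j\geq m,\label{3.7}\\
E_m(\xi(i)\otimes\xi(j))=E(\xi(i)\otimes\xi(j))+O(\theta(j-m))\quad\mbox{if }m\leq i\leq j.\label{3.8}
\end{gather}
Let $r=[|j-m|/5]$ and replace each $\xi(k)$ by $\xi^r(k)=E(\xi(k)|\cF_{k-r,k+r})$, at the cost of $O(\rho(r))$.
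Then (\ref{3.7}) follows from measurability and (\ref{2.1}), respectively. If $i>m+2r$, then
$\xi^r(i)\otimes\xi^r(j)$ is $\cF_{m+r,\infty}$-measurable and (\ref{2.1}) gives (\ref{3.8}). If $i\leq m+2r$,
then $j-r\geq i+2r$, and so
\[
E_{i+r}(\xi^r(i)\otimes\xi^r(j))=\xi^r(i)\otimes E_{i+r}\xi^r(j)=O(\phi(r)).
\]
In this case both expectations in (\ref{3.8}) are $O(\theta(j-m))$, and the claim is proved. Taking $i=m$ we also
get $E(\xi(0)\otimes\xi(j))=O(\theta(j))$. Summing (\ref{3.8}) and using stationarity we obtain
\begin{equation}\label{3.9}
E_m\bbS(m,n)=l\hat\vs+O(1),\qquad E_m\big(S(m,n)\otimes S(m,n)\big)=l\vs+O(1).
\end{equation}

Define $M(n)=\sum_{j\geq 0}E_n\xi(j)$. By (\ref{3.7}) the series converges in $L^\infty$ and $\chi(n)=O(1)$.
Hence $M$ is a martingale with bounded increments, and (\ref{3.2}), applied under $P(\cdot|G)$ for
$G\in\cF_{-\infty,m}$, completes the proof of (\ref{3.4}). As $M(m,n)=S(m,n)+O(1)$, (\ref{3.5}) follows from
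(\ref{3.4}) and (\ref{3.9}).

Let $\bbS'$ be the sum $\bbS(m,n)$ with each $\xi(j)$ replaced by $E_n\xi(j)$, and let
$\beta_j=\xi(j)-E_n\xi(j)=O(\theta(n-j))$. Since $S(m,j)=M(m,n)+O(n-j)$ for $m\leq j<n$,
\[
\bbS(m,n)-\bbS'=\sum_{m\leq j<n}S(m,j)\otimes\beta_j+\sum_{m\leq i<j<n}\beta_i\otimes E_n\xi(j)=O(1+|M(m,n)|).
\]
Thus $E_m\bbS'=l\hat\vs+O(\sqrt l)$ by (\ref{3.4}) and (\ref{3.9}), and we take $A(m,n)=\bbS'-E_m\bbS'$.
\end{proof}

\subsection{Construction of the Brownian motion}
One sequence of blocks will serve for all $N$. For $k\geq 0$ set
\[
n_k=[k^{5/4}],\quad l_k=n_{k+1}-n_k,\quad M_k=M(n_k,n_{k+1}),\quad A_k=A(n_k,n_{k+1}),
\]
and note that $1\leq l_k\leq C(k+1)^{1/4}$.

\begin{lemma}\label{lem3.2}
On an extension of $(\Om,\cF,P)$ there are a Brownian motion $\cW$ with the covariance matrix $\vs$ and a
filtration $(\cH_k)$ such that for all $k\geq 0$:

(i) $\cH_k\supset\cF_{-\infty,n_k}$, and $E(Y|\cH_k)=E_{n_k}Y$ for all integrable $\cF$-measurable $Y$;

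(ii) the path $\cW(n_k+t)-\cW(n_k)$, $0\leq t\leq l_k$, is $\cH_{k+1}$-measurable and independent of $\cH_k$;

(iii) $Z_k=\cW(n_{k+1})-\cW(n_k)$ satisfies $E(|Z_k-M_k|^2|\cH_k)\leq Cl_k^{14/15}$.
\end{lemma}
\begin{proof}
Let $G_t$ denote a Gaussian vector with the law $\mathcal N(0,t\vs)$. We show first that for each $1$-Lipschitz
function $f$ and $l=n-m\geq 1$,
\begin{equation}\label{3.10}
|E_mf(M(m,n))-Ef(G_l)|\leq Cl^{2/5}.
\end{equation}
Let $s=\lceil l^{2/5}\rceil$ and let $\tilde f$ be the convolution of $f$ with $\mathcal N(0,s^2I)$. Then
$\tilde f-f=O(s)$, $\nabla^2\tilde f=O(s^{-1})$ and $\nabla^3\tilde f=O(s^{-2})$. Choose integers
$m=m_0<\dots<m_J=n$ with $m_{i+1}-m_i\leq s$ and $J\leq 2l/s$. The functions $f_i(x)=E\tilde f(x+G_{n-m_i})$
obey the same bounds on derivatives, and $f_i(x)=Ef_{i+1}(x+G_{m_{i+1}-m_i})$. Expand $f_{i+1}$ to the second order
at the point $M(m,m_i)$. The linear terms have zero mean, so (\ref{3.5}) and (\ref{3.4}) yield
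\[
E_{m_i}f_{i+1}(M(m,m_{i+1}))-f_i(M(m,m_i))=O(s^{-1}s^{1/2}+s^{-2}s^{3/2})=O(s^{-1/2}).
\]
Applying $E_m$ and summing over $i$ we bound the left hand side of (\ref{3.10}) by $C(s+ls^{-3/2})$, as required.

Let $\mu_k^\om$ be the conditional law of $M_k$ given $\cF_{-\infty,n_k}$. Apply (\ref{3.10}) to a countable family of
$1$-Lipschitz functions which is dense for locally uniform convergence. The Kantorovich--Rubinstein theorem then
gives couplings $\pi_k^\om$ of $\mu_k^\om$ and $\mathcal N(0,l_k\vs)$, $\cF_{-\infty,n_k}$-measurable in $\om$, with
$\int|x-z|d\pi^\om_k\leq Cl_k^{2/5}$ for almost all $\om$. Disintegrate them as
$\pi_k^\om(dx,dz)=\mu^\om_k(dx)\kappa_k(\om,x,dz)$ with a jointly measurable kernel $\kappa_k$.

Adjoin to $\Om$ uniform random variables $U_k$ and Brownian bridges $B_k$ on $[0,l_k]$ with the covariance
parameter $\vs$, all independent of each other and of $\cF$. Use $U_k$ to sample $Z_k$ from
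$\kappa_k(\om,M_k(\om),\cdot)$, so that $(M_k,Z_k)$ has the conditional law $\pi_k^\om$ given $\cF_{-\infty,n_k}$.
Put $\cW(0)=0$ and
\[
\cW(n_k+t)=\cW(n_k)+tl_k^{-1}Z_k+B_k(t),\qquad 0\leq t\leq l_k.
\]
Let $\cH_k$ be generated by $\cF_{-\infty,n_k}$, the family $(U_j,B_j)_{j<k}$ and the null sets. This family is
independent of the $\sig$-algebra generated by $\cF$, $U_k$ and $B_k$. For variables measurable with respect to the latter,
conditioning on $\cH_k$ is therefore the same as conditioning on $\cF_{-\infty,n_k}$. This gives (i) and (ii), shows that
$\cW$ is a Brownian motion, and yields $E(|Z_k-M_k|\,|\cH_k)\leq Cl_k^{2/5}$. By (\ref{3.4}) we also have
$E(|Z_k-M_k|^4|\cH_k)\leq Cl_k^2$. The H\"older inequality bounds the second moment by
$C(l_k^{2/5})^{2/3}(l_k^2)^{1/3}$, which is (iii).
\end{proof}

\section{Pseudo-orbits and diffusion approximation}\label{sec4}
\subsection{A stability lemma}
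Let $\Sigma$ and $B$ be bounded Lipschitz matrix and vector functions on $\bbR^d$. Consider the random maps
\[
F_k(x)=x+\Sigma(x)D_k+B(x)h_k,\qquad 0\leq k<K,
\]
where the numbers $h_k$ and the martingale differences $D_k$ satisfy
\begin{equation}\label{4.1}
0\leq h_k\leq C/K,\qquad |D_k|\leq C,\qquad E(|D_k|^q|\cH_k)\leq C_qK^{-q/2}\ \mbox{ for all }q\geq 2.
\end{equation}
Let $z_0=x_0$ and $z_{k+1}=F_k(z_k)$. In the next lemma the constants do not depend on $K$.

\begin{lemma}\label{lem4.1}
(i) If $u_0=x_0$ and each $u_k\in L^q$ is $\cH_k$-measurable, then
\[
\max_{k\leq K}\|u_k-z_k\|_q\leq C_q\max_{k\leq K}\Big\|\sum_{i<k}\big(u_{i+1}-F_i(u_i)\big)\Big\|_q.
\]

(ii) There is a random variable $\Lambda\geq 0$ with $E\Lambda^q\leq C_qK^{6d+2}$ for all $q\geq 2$ such that, with
probability one, every sequence $y_0=x_0,y_1,\dots,y_K$ in the ball $\{y:|y-x_0|\leq K\}$ satisfies
\[
\max_{k\leq K}|y_k-z_k|\leq\Lambda\Big(K^{-1}+\sum_{i<K}|y_{i+1}-F_i(y_i)|\Big).
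\]
\end{lemma}
\begin{proof}
Let $u_k,v_k\in L^q$, $j\leq k\leq K$, be adapted sequences with $u_{k+1}=F_k(u_k)+r_k$ and $v_{k+1}=F_k(v_k)$. Then
\[
u_k-v_k=u_j-v_j+\sum_{j\leq i<k}\big(r_i+(\Sigma(u_i)-\Sigma(v_i))D_i+(B(u_i)-B(v_i))h_i\big).
\]
Put $\alpha=\|u_j-v_j\|_q+\max_k\|\sum_{j\leq i<k}r_i\|_q$. By (\ref{3.2}), (\ref{4.1}) and the Cauchy--Schwarz inequality,
\[
\|u_k-v_k\|_q^2\leq C_q\alpha^2+C_qK^{-1}\sum_{j\leq i<k}\|u_i-v_i\|^2_q.
\]
Hence $\|u_k-v_k\|_q\leq C_q\alpha$ by the discrete Gronwall inequality, and $j=0$ gives (i).

Write $\Phi_{j,k}=F_{k-1}\circ\dots\circ F_j$, where $\Phi_{k,k}$ is the identity. The assumptions on $D_i$, $i\geq j$,
remain valid under $P(\cdot|G)$ for each $G\in\cH_j$ of positive probability. So the same estimate with $r_i=0$
shows that for bounded $\cH_j$-measurable $u$ and $v$,
\begin{equation}\label{4.2}
E\big(|\Phi_{j,k}(u)-\Phi_{j,k}(v)|^q\,\big|\,\cH_j\big)\leq C_q|u-v|^q.
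\end{equation}
Let $\cL$ be the set of points of the lattice $x_0+K^{-2}\bbZ^d$ within distance $K+\sqrt d$ from $x_0$. It has
$O(K^{3d})$ elements. With $0/0=0$ define
\[
\Lambda_0=\max_{0\leq i<k\leq K}\ \max_{y,y'\in\cL}\ \frac{|\Phi_{i+1,k}(y')-\Phi_{i+1,k}(F_i(y))|}{|y'-F_i(y)|}.
\]
For fixed $y$ and $y'$, both $y'$ and $F_i(y)$ are $\cH_{i+1}$-measurable. By (\ref{4.2}) the $q$-th moment of each
ratio is at most $C_q$, and so $E\Lambda_0^q\leq C_qK^{6d+2}$.

The rest of the argument is pathwise. Given $(y_k)$, let $\hat y_k$ be a point of $\cL$ nearest to $y_k$, so that
$\hat y_0=x_0$ and $\hat y_k-y_k=O(K^{-2})$. Then
\[
|\hat y_k-z_k|=\Big|\sum_{i<k}\big(\Phi_{i+1,k}(\hat y_{i+1})-\Phi_{i+1,k}(F_i(\hat y_i))\big)\Big|
\leq\Lambda_0\sum_{i<K}|\hat y_{i+1}-F_i(\hat y_i)|.
\]
By (\ref{4.1}) each single map $F_i$ has Lipschitz constant $O(1)$. Removing the hats therefore changes the last sum
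by $O(K^{-1})$, and (ii) holds with $\Lambda=C(1+\Lambda_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.1}}
We allow two additional small terms in the recurrence, which will take care of the continuous time case.
Theorem \ref{thm2.1} is the case $a=0$, $R=0$, $x(n)=X_N(n/N)$ of the following result.

\begin{proposition}\label{prop4.2}
Let $\xi$ and $\zeta$ be admissible sequences, let $\cW$ be given by Lemma \ref{lem3.2} for $\xi$, and let $\Xi_N$
solve (\ref{2.3}). Let $a$ be a bounded Lipschitz matrix function, $R\geq 0$, $T>0$ and $0<\del<1/150$. Then
\[
\sup_{0\leq t\leq T}|x([Nt])-\Xi_N(t)|=O(N^{-\del})\quad\mbox{a.s.},
\]
uniformly over all sequences $x(n)$ such that $x(0)=x_0$ and for $n\geq 0$,
\begin{equation}\label{4.3}
x(n+1)=x(n)+N^{-1/2}\sig(x(n))\xi(n)+N^{-1}\big(b(x(n))+a(x(n))\zeta(n)\big)+r(n)
\end{equation}
with $|r(n)|\leq RN^{-3/2}$.
\end{proposition}
\begin{proof}
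It suffices to consider large $N$. Write $\ve=N^{-1/2}$, $\ell=N^{1/5}$ and $K=\lceil(TN+1)^{4/5}\rceil$. Then
$TN<n_K\leq CN$ and $l_k\leq C\ell$ for $k<K$. Let $B=b+g\hat\vs$ and
\[
F_k(x)=x+\ve\sig(x)M_k+\ve^2g(x)A_k+\ve^2l_kB(x).
\]
These maps have the form considered above, with $D_k=(\ve M_k,\ve^2A_k)$ and $h_k=\ve^2l_k$.
Lemmas \ref{lem3.1} and \ref{lem3.2}(i) give (\ref{4.1}), since $\ve\ell\leq 1$, $\ve\sqrt\ell=N^{-2/5}$ and
$\ve^2\ell^2=N^{-3/5}$. We compare both processes with the orbit $(z_k)$.

\emph{Step 1: the diffusion.} Let $t_k=n_k/N$ and $u_k=\Xi_N(t_k)$. Then
\begin{equation}\label{4.4}
u_{k+1}-F_k(u_k)=\ve\sig(u_k)(Z_k-M_k)-\ve^2g(u_k)A_k+I_k+J_k,
\end{equation}
where
\[
I_k=\int_{t_k}^{t_{k+1}}\big(\sig(\Xi_N(t))-\sig(u_k)\big)dW_N(t),\quad
J_k=\int_{t_k}^{t_{k+1}}\big(B(\Xi_N(t))-B(u_k)\big)dt.
\]
By Lemma \ref{lem3.2}(i),(ii), $u_k$ is $\cH_k$-measurable and the first three terms on the right of (\ref{4.4}) are
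martingale differences. As the coefficients are bounded, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{4.5}
\Big\|\sup_{s\leq t\leq s+h}|\Xi_N(t)-\Xi_N(s)|\Big\|_q\leq C_q\sqrt h\qquad\mbox{for }s\geq 0,\ 0<h\leq 1,
\end{equation}
and hence $\|I_k\|_q\leq C_qN^{-4/5}$ and $\|J_k\|_q\leq C_qN^{-6/5}$. By (\ref{3.2}) and the triangle inequality, the
partial sums of the last three terms in (\ref{4.4}) have $L^q$ norms at most
\[
C_q\big(\sqrt KN^{-3/5}+\sqrt KN^{-4/5}+KN^{-6/5}\big)\leq C_qN^{-1/5}.
\]
For the first term we use (\ref{3.1}), Lemma \ref{lem3.2}(iii) and $\|Z_k-M_k\|_q\leq C_q\sqrt\ell$. If $q\geq 4$, its partial sums
have $L^q$ norms at most
\[
C_q(K\ve^2\ell^{14/15})^{1/2}+C_qK^{1/q}\ve\sqrt\ell\leq C_qN^{-1/150}.
\]
Now Lemma \ref{lem4.1}(i) and (\ref{3.3}) yield
\begin{equation}\label{4.6}
\max_{k\leq K}|\Xi_N(t_k)-z_k|=O(N^{-\del})\quad\mbox{a.s.}
\end{equation}

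\emph{Step 2: the slow motion.} Define $y_0=x_0$ and $y_k=x(n_k)+\ve\sig(x(n_k))\chi(n_k)$ for $k\geq 1$.
Fix $1\leq k<K$ and write $m=n_k$, $n=n_{k+1}$ and $x=x(m)$. For $m\leq j\leq n$, (\ref{4.3}) gives first
$x(j)-x=O(\ve\ell)$ and then
\begin{equation}\label{4.7}
x(j)-x=\ve\sig(x)S(m,j)+O(\ve^2\ell^2).
\end{equation}
So by Taylor's formula $\sig(x(j))\xi(j)=\sig(x)\xi(j)+\ve g(x)(S(m,j)\otimes\xi(j))+O(\ve^2\ell^2)$. Summing (\ref{4.3}) over the
block and writing $\zeta_k=\sum_{m\leq j<n}\zeta(j)$, we get
\[
x(n)=x+\ve\sig(x)S(m,n)+\ve^2\big(g(x)\bbS(m,n)+l_kb(x)+a(x)\zeta_k\big)+O(\ve^3\ell^3).
\]
Add $\ve\sig(x(n))\chi(n)$ to both sides and put $\Delta_k=\ve^2(\sqrt\ell+|M_k|+|\zeta_k|)$. Our choice of $\ell$ means
that $\ve^3\ell^3=\ve^2\sqrt\ell\leq\Delta_k$. By (\ref{4.7}), the added term equals $\ve\sig(x)\chi(n)+O(\Delta_k)$. Using
$S(m,n)+\chi(n)=\chi(m)+M_k$ and (\ref{3.6}) we arrive at
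\[
y_{k+1}=y_k+(F_k(x)-x)+O(\Delta_k).
\]
The map $y\mapsto F_k(y)-y$ has Lipschitz constant $O(\ve|M_k|+\ve^2\ell^2)$, and $y_k-x=O(\ve)$. Therefore
\[
y_{k+1}-F_k(y_k)=O(\Delta_k),\qquad 1\leq k<K.
\]
Also $y_1-F_0(y_0)=O(\ve)$, because $l_0=1$.

The variables $\Delta_k$ do not depend on the sequence $x(\cdot)$. By (\ref{3.4}), applied to $\xi$ and to $\zeta$,
\[
\Big\|\sum_{1\leq k<K}\Delta_k\Big\|_q\leq C_qK\ve^2\sqrt\ell\leq C_qN^{-1/10}.
\]
Since $|y_k-x_0|\leq C\sqrt N\leq K$, Lemma \ref{lem4.1}(ii) applies. Using (\ref{3.3}) for $\Lambda$ and for
$N^{1/10}\sum_k\Delta_k$, and recalling that $x(n_k)=y_k+O(\ve)$, we obtain, uniformly in $x(\cdot)$,
\begin{equation}\label{4.8}
\max_{k\leq K}|x(n_k)-z_k|=O(N^{-1/11})\quad\mbox{a.s.}
\end{equation}

\emph{Step 3: intermediate times.} Within a block $x(\cdot)$ moves by $O(\ve\ell)=O(N^{-3/10})$. Covering $[0,T]$ by
intervals of length $N^{-1/3}$ we see from (\ref{4.5}) and (\ref{3.3}) that
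\begin{equation}\label{4.9}
\sup\{|\Xi_N(t)-\Xi_N(s)|:\,s,t\in[0,T],\ |t-s|\leq N^{-1/3}\}=O(N^{-1/7})\quad\mbox{a.s.}
\end{equation}
As $t_{k+1}-t_k=O(N^{-4/5})$, the proposition follows from (\ref{4.6}), (\ref{4.8}) and (\ref{4.9}).
\end{proof}

\section{Continuous time case: proof of Theorem \ref{thm2.3}}\label{sec5}
\subsection{Reduction to discrete time}
The sequences $\eta(n)$ and $\zeta(n)=(Q-EQ,\tau-\bar\tau)\circ\vt^n$ are admissible. Indeed, in the integrals
defining $\eta\circ\vt^m$ and $Q\circ\vt^m$ replace the roof function and the process by their conditional
expectations from (\ref{2.4}). This gives $\cF_{m-n,m+n}$-measurable approximations with error $O(\rho(n))$,
and $\|Y-E(Y|\cG)\|_\infty\leq 2\|Y-Y'\|_\infty$ whenever $Y'$ is $\cG$-measurable. Let $\cW$ be given by
Lemma \ref{lem3.2} for the sequence $\eta(n)$.

Put $N=[\ve^{-2}]$, $s_n=\sum_{j<n}\tau\circ\vt^j$ and $x(n)=X^\ve(\ve^2s_n)$. For $s_n\leq s\leq s_{n+1}$ we have
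\[
X^\ve(\ve^2s)=x(n)+\ve\sig(x(n))\int_{s_n}^s\xi(u)du+O(\ve^2).
\]
Substituting this into (\ref{1.1}) and using Taylor's formula we get
\[
x(n+1)=x(n)+\ve\sig(x(n))\eta(n)+\ve^2\big(g(x(n))Q\circ\vt^n+b(x(n))\tau\circ\vt^n\big)+O(\ve^3).
\]
Since $\ve=N^{-1/2}+O(N^{-3/2})$, this is (\ref{4.3}) with $\eta$ in place of $\xi$, with $\bar\tau b+gEQ$ in place of
$b$, and with $a(x)(A,t)=g(x)A+tb(x)$. The corresponding diffusion is $\Xi_N=\Xi^{1/\sqrt N}$.

Let $T'=2\hat LT$. Given $t\leq T$, put $s=t\ve^{-2}/\bar\tau$ and choose $n$ with $s_n\leq t\ve^{-2}<s_{n+1}$.
Then $n,s\leq T'N$. By (\ref{3.4}) for $\zeta$ and (\ref{3.3}),
\[
|s-n|\leq C\big(1+\max_{j\leq T'N}|s_j-j\bar\tau|\big)=O(N^{3/5})\quad\mbox{a.s.}
\]
Since $X^\ve(t)=x(n)+O(\ve)$, Proposition \ref{prop4.2} and (\ref{4.9}), both on $[0,T']$, show that
\begin{equation}\label{5.1}
X^\ve(t)=\Xi_N(n/N)+O(N^{-\del})=\Xi_N(s/N)+O(N^{-\del})\quad\mbox{a.s.},
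\end{equation}
uniformly in $t\leq T$ and in all $\ve$ with $[\ve^{-2}]=N$.

\subsection{Completing the proof}
It remains to replace $\Xi_N(s/N)$ by $\Xi^\ve(t/\bar\tau)$. These are $Y^{1/\sqrt N}(s)$ and $Y^\ve(s)$, where
$Y^\ve(s)=\Xi^\ve(\ve^2s)$ solves
\[
dY^\ve=\ve\sig(Y^\ve)d\cW+\ve^2(\bar\tau b+g\Gamma)(Y^\ve)ds.
\]
For $\ve,\ve'$ in $J_N=[(N+1)^{-1/2},N^{-1/2}]$ put $f(s)=\|\sup_{u\leq s}|Y^\ve(u)-Y^{\ve'}(u)|\|_q^2$.
The Burkholder--Davis--Gundy inequality gives
\[
f(s)\leq C_qN|\ve-\ve'|^2+C_qN^{-1}\int_0^sf(u)du,\qquad s\leq T'N,
\]
so $f(T'N)\leq C_qN|\ve-\ve'|^2$ by the Gronwall inequality. Apply Kolmogorov's continuity theorem
(\cite{RY}, Theorem I.2.1) to the $C[0,T'N]$-valued process $\ve\mapsto Y^\ve$, with $J_N$ rescaled to unit length.
It provides a version continuous in $\ve$, for which
\[
\Big\|\sup_{\ve\in J_N}\sup_{s\leq T'N}|Y^\ve(s)-Y^{1/\sqrt N}(s)|\Big\|_q\leq C_q\sqrt N|J_N|\leq C_qN^{-1}.
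\]
Together with (\ref{3.3}) and (\ref{5.1}) this proves Theorem \ref{thm2.3}.\qed

\section{Strong approximations for iterated sums and integrals}\label{sec6}
A sum together with its iterated sum is itself a slow motion, although with an unbounded coefficient. We remove
this obstacle by scaling, and pass to variational norms by interpolation.

\subsection{Proof of Corollary \ref{cor2.2}}
We start with crude bounds. In $\bbS(m,n)=\sum_jS(m,j)\otimes\xi(j)$ substitute $S(m,j)=M(m,j)+O(1)$ and
$\xi(j)=M(j,j+1)+\chi(j)-\chi(j+1)$, and sum the terms containing $\chi$ by parts. This gives
\[
\bbS(m,n)=\sum_{m\leq j<n}M(m,j)\otimes M(j,j+1)+O(n-m),
\]
so $\|\bbS(m,n)\|_q\leq C_q(n-m)$ by (\ref{3.2}) and (\ref{3.4}). By (\ref{3.3}), for each $\gam>0$,
\begin{equation}\label{6.1}
\max_{0\leq m<n\leq TN}\frac{|S(m,n)|^2+|\bbS(m,n)|}{n-m}=O(N^\gam)\quad\mbox{a.s.}
\end{equation}
Fix $2<r<p$. The suprema of $|W_N(s,t)|/(t-s)^{1/r}$ and $|\bbW_N(s,t)|/(t-s)^{2/r}$ over $0\leq s<t\leq T$ have
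laws independent of $N$, and they have all moments by Kolmogorov's criterion (\cite{FH}, Theorem 3.1).
Hence (\ref{3.3}) and (\ref{6.1}) give, for each $\gam>0$,
\begin{equation}\label{6.2}
\|S_N\|_{r,[0,T]}+\|W_N\|_{r,[0,T]}+\|\bbS_N\|_{r/2,[0,T]}+\|\bbW_N\|_{r/2,[0,T]}=O(N^\gam)\quad\mbox{a.s.}
\end{equation}

Take a smooth compactly supported $\psi:\bbR^e\to\bbR^e$ with $\psi(x)=x$ for $|x|\leq 1$. We apply
Theorem \ref{thm2.1} on $\bbR^e\times\bbR^{e\times e}$ with $x_0=0$, $b=0$ and $\sig(x,x')v=(v,\psi(x)\otimes v)$.
Here $g(x,x')A=(0,A)$ for $|x|<1$. Fix $0<\del<1/150$, and let $N'=\lceil N^{1+\del/2}\rceil$ and $\lambda=N/N'$.
By (\ref{6.2}), almost surely for all large $N$, both $\sqrt\lambda S_N(0,t)$ and $\sqrt\lambda W_N(0,t)$ stay in the open
unit ball for $t\leq T$. The cutoff is then inactive, and for $t\leq T$,
\[
X_{N'}(\lambda t)=\big(\sqrt\lambda S_N(0,t),\lambda\bbS_N(0,t)\big),\qquad
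\Xi_{N'}(\lambda t)=\big(\sqrt\lambda W_N(0,t),\lambda\bbW_N(0,t)\big).
\]
Thus $(S_N-W_N)(0,t)$ and $(\bbS_N-\bbW_N)(0,t)$ are $O(\lambda^{-1}N^{-\del})=O(N^{-\del/2})$ a.s., uniformly in
$t\leq T$. The identity
\[
\bbS_N(s,t)=\bbS_N(0,t)-\bbS_N(0,s)-S_N(0,s)\otimes S_N(s,t),
\]
the same identity for $\bbW_N$, and (\ref{6.2}) now yield
\begin{equation}\label{6.3}
\sup_{0\leq s\leq t\leq T}\big(|(S_N-W_N)(s,t)|+|(\bbS_N-\bbW_N)(s,t)|\big)=O(N^{-\del/3})\quad\mbox{a.s.}
\end{equation}
Finally, $\|V\|_{p,[0,T]}\leq(\sup|V|)^{1-r/p}\|V\|_{r,[0,T]}^{r/p}$ for every $V$, and the same is true with $p/2$ and $r/2$ in
place of $p$ and $r$. So (\ref{6.2}) and (\ref{6.3}) prove the corollary for any $\del'<(1-r/p)\del/3$.\qed

\subsection{Proof of Corollary \ref{cor2.4}}
Let $N=[\ve^{-2}]$ and let $S$, $\bbS$ be formed from the sequence $\eta(n)$. If $v-u\geq 2\hat L$, let $s_m$ and $s_n$ be
the first and the last of the times $s_j$ in $[u,v]$, so that $n-m\leq\hat L(v-u)$. The integral and the iterated
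integral of $\xi$ over $[u,v]$ then equal $S(m,n)+O(1)$ and $\bbS(m,n)+O(v-u)$. Using (\ref{6.1}) for such intervals and
the boundedness of $\xi$ for shorter ones, we get
\[
\sup_{0\leq s<t\leq T}\frac{|V^\ve(s,t)|^2+|\bbV^\ve(s,t)|}{t-s}=O(N^\gam)\quad\mbox{a.s.}
\]
Moreover, $W^\ve(s,t)=\sqrt\mu\,W^{1/\sqrt N}(s/\mu,t/\mu)$ and $\bbW^\ve(s,t)=\mu\bbW^{1/\sqrt N}(s/\mu,t/\mu)$ with
$\mu=\ve^2N\in[1/2,1]$. Thus (\ref{6.2}) holds for $V^\ve$, $W^\ve$, $\bbV^\ve$ and $\bbW^\ve$.

Apply Theorem \ref{thm2.3} with the same $\sig$, $b$ and $x_0$ as above, taking $\ve'=\ve^{1+\del/2}$ and
$\lambda=\ve^\del$. Almost surely, for all small $\ve$ and $t\leq T$,
\[
X^{\ve'}(\bar\tau\lambda t)=\big(\sqrt\lambda V^\ve(0,t),\lambda\bbV^\ve(0,t)\big),\qquad
\Xi^{\ve'}(\lambda t)=\big(\sqrt\lambda W^\ve(0,t),\lambda\bbW^\ve(0,t)\big).
\]
Hence $(V^\ve-W^\ve)(0,t)$ and $(\bbV^\ve-\bbW^\ve)(0,t)$ are $O(\ve^\del)=O(N^{-\del/2})$ a.s., uniformly in $t\leq T$.
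The derivation of (\ref{6.3}) and the interpolation apply without change.\qed

\end{document}
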